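# The dynamical cavity method at every connectivity: finite-size expansion and dense limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamical cavity equations are usually justified by the local tree structure of a graph with fixed mean degree $c$, and they come with no error estimate at finite size $N$. We prove that they hold without this structure. We consider noisy continuous-time dynamics with a bounded measurable pairwise kernel and independent bounded coupling pairs of arbitrary reciprocity. On every finite time interval, the disorder-averaged path law of finitely many nodes equals the cavity prediction up to $O(1/N)$ in total variation, uniformly from sparse graphs to the complete graph. This rate is optimal, and it is the first term of an expansion in $1/N$ that holds uniformly in $c$ to all orders. The self-averaging assumed in the cavity method follows at the level of moments. We also prove that the reciprocal high-connectivity limit is a uniquely solvable dynamical mean-field theory with a composite response kernel, reached at rate $c^{-1/2}$ along any sequence with $c\le N$.

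## 1 Introduction

Large systems with quenched random interactions, such as recurrent neural networks and populations of oscillators, are studied by reducing them to one effective degree of freedom. For dense couplings this reduction is dynamical mean-field theory (DMFT), in which a node feels a Gaussian field and a retarded self-interaction [2]. For sparse couplings it is the dynamical cavity method, whose order parameter is a measure on trajectories [3–5].

Metz and Pérez Castillo [1] recently formulated the cavity method in continuous time for a general pairwise kernel, with reciprocal edges described by imposed-history path kernels. Their equations are exact on trees. On random graphs they are obtained as $N\to\infty$ at fixed $c$, under a self-averaging assumption and without an error estimate. The dense theory is then a second limit, whose reciprocal term is given in schematic form. This leaves open how accurate the equations are at finite $N$, and whether they survive when $c$ grows with $N$ and short loops become abundant.

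Rigorous work has treated the two regimes separately. At fixed $c$, convergence to the dynamics on a Galton–Watson tree was proved in [6,7], and [7] derives a closed local equation for the limit. The dense theory goes back to Ben Arous and Guionnet [8], with extensions to state-dependent interactions [9] and non-Gaussian asymmetric couplings [10]. For dense asymmetric couplings, Arnese and Hu [11] obtain a Wasserstein rate $N^{-1/2}$ for the averaged law, and Touboul [12] obtains a logarithmic rate for nonlinear additive inputs. A rigorous cavity argument for dense discrete-time algorithms appears in [13].

The sharp rate $1/N$ and expansions to all orders are known for mean-field diffusions without disorder [14,15]. For static models on sparse graphs, the $1/N$ correction has been computed by replica and cavity methods [16].

In this paper we prove an expansion around the cavity solution, to all orders in $1/N$, whose constants do not depend on the connectivity (Theorem 3). It covers fixed, diverging and extensive degree in one statement. We then identify the dense limit for general kernels and reciprocal couplings (Theorem 4).

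The proof interpolates between neighbours in the graph and independent cavity branches, in the spirit of the interpolations used for diluted spin glasses [17]. Path weights are entire functions of the couplings, so Cauchy's formula replaces the average over $c$ neighbours by an integral against a complex measure of total variation at most 3. This removes the dependence on $c$. A locality estimate of Lieb–Robinson type [18], proved by nonlinear filtering [19], then makes the expansion converge at all finite times.

Section 2 defines the model. Section 3 sets up the cavity equation and proves its stability. Section 4 gives the finite-size expansion and Section 5 the dense limit. The locality estimate is proved in Appendix A.

## 2 Model definitions

The states $x_i(t)\in\mathbb R^d$ evolve on $[0,T]$ according to
$$
dx_i=\Big[-f(x_i)+\sum_{j\ne i}J_{ij}\,g(x_i,x_j)\Big]dt+dB_i,\qquad i=1,\dots,N. \tag{1}
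$$
The $B_i$ are independent Brownian motions; a noise amplitude $\sigma>0$ has been scaled to one. Initial values are i.i.d. and independent of the couplings and the noise. The drift $f$ is Lipschitz, and $g$ is measurable with $|g|\le G$. Examples are $g(x,y)=\tanh y$ and the Kuramoto kernel $g(x,y)=\sin(y-x)$. By Girsanov's theorem, (1) has a unique weak solution.

We absorb the adjacency matrix into $J_{ij}$. Let $\nu$ be a measure of mass $c\le N$ on pairs $\omega=(J,\tilde J)\in\mathbb R^2$, invariant under exchange of the two entries, and put
$$
p_s=\delta_0+\frac sN(\nu-c\,\delta_0),\qquad 0\le s\le1. \tag{2}
$$
The pairs $(J_{ij},J_{ji})$, $i<j$, are independent with law $p_1$. Our only further assumption is that, for some $K$,
$$
m_{ab}=\int J^a\tilde J^b\,d\nu\quad\text{satisfies}\quad |m_{ab}|\le K^{a+b}\qquad(a+b\ge1). \tag{3}
$$
In particular $|J|,|\tilde J|\le K$ almost everywhere.

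Condition (3) holds for every Erdős–Rényi ensemble with fixed $c$ and bounded weights, whether directed, undirected or mixed. It also holds, with $K$ independent of $c\ge1$, for the usual scaling
$$
(J,\tilde J)=\Big(\frac\mu c+\frac\xi{\sqrt c},\ \frac\mu c+\frac{\tilde\xi}{\sqrt c}\Big),\qquad \mathbb E\xi^2=\gamma^2,\quad \mathbb E\xi\tilde\xi=\rho, \tag{4}
$$
where $(\xi,\tilde\xi)$ is bounded, centred and exchangeable. There one may take $K=|\mu|+\|\xi\|_\infty$.

We write $P_N^{(k)}$ for the law of the paths $(x_1,\dots,x_k)$, averaged over the couplings. For signed measures, $\|P\|=\sup_{|\Phi|\le1}|\int\Phi\,dP|$. Constants $C$ may change from line to line. They depend on $K,G,T$ and on the fixed integers of each statement, but not on $N$, $c$ or $\nu$.

## 3 Path-measure cavity equations and their stability

### 3.1 Branches and imposed histories

A *branch* is a pair of continuous processes $(x,B)$ such that $B$ is a Brownian motion in the filtration generated by the pair. A *free* vertex is the branch solving (1) without couplings.

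For bounded progressive drifts $\theta=(\theta_i)$, let
$$
\mathcal E_t(\theta)=\exp\sum_i\Big(\int_0^t\theta_i\cdot dB_i-\frac12\int_0^t\theta_i\cdot\theta_i\,dt'\Big).
$$
For real $\theta$, *switching on* $\theta$ means reweighting by $\mathcal E_T(\theta)$ and replacing $B_i$ by $B_i-\int\theta_i\,dt$. The new noises are again Brownian, and drifts switched on in succession add up. An edge $(i,j)$ with mark $(J,\tilde J)$ contributes $Jg(x_i,x_j)$ to $\theta_i$ and $\tilde Jg(x_j,x_i)$ to $\theta_j$.

Let $\pi$ be a branch law and $\theta$ a bounded non-anticipating functional of $x$. We denote by $P_\pi[\,\cdot\,\|\theta]$ the law of $x$ after $\theta$ is switched on.

To *attach* $(\nu,\pi)$ *with strength* $s$ to a vertex, draw a Poisson family of marks with intensity $s\nu$. For each mark, switch on an edge from the vertex to an independent $\pi$-branch. Let $\Lambda_\nu\pi$ be the branch law of a free vertex after such an attachment with strength one. The cavity equation is
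$$
\pi=\Lambda_\nu\pi. \tag{5}
$$
Integrating out the noises of the attached branches turns (5) into
$$
P_\pi[dx\|\theta]=P_0[dx]\sum_{n\ge0}\frac{e^{-c}}{n!}\int\prod_{a=1}^n\nu(d\omega_a)\,P_\pi[dy_a\|\tilde J_ag(\cdot,x)]\;e^{\int b\cdot dW-\frac12\int|b|^2dt}.
$$
Here $b=\theta+\sum_aJ_ag(x,y_a)$, and $P_0$ and $W$ are the law and the noise of the free path. This is the barycentre equation of [1] for Poisson degrees, with its functional delta evaluated by Girsanov's formula.

### 3.2 Complex couplings

Let $H$ be a finite multigraph of additional edges with complex marks $\omega=(\omega_e)$, and let $Z_t^H(\omega)=\mathcal E_t(\theta)$ for the resulting drifts. For a bounded path observable $\Phi$, the function $\mathbb E[\Phi Z_T^H(\omega)]$ is entire. At real marks it is the mean of $\Phi$ with these edges switched on.

For complex drifts and $p\ge1$, we have $\mathbb E|\mathcal E_t(\theta)|^p\le\exp(\frac12p^2T\sup\sum_i|\theta_i|^2)$. Hence, on the polydisc $\mathbb D$ where all entries of all marks have modulus at most $2K$,
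$$
\|Z^H_t(\omega)\|_p\le\exp\Big(2pTK^2G^2\sum_i\deg_H(i)^2\Big). \tag{6}
$$

For an entire function $F=\sum F_{ab}J^a\tilde J^b$, define
$$
\mathcal DF=\int[F(\omega)-F(0)]\,\nu(d\omega)=\sum_{a+b\ge1}m_{ab}F_{ab}=\int F\,d\tilde\nu. \tag{7}
$$
In the last expression, which is Cauchy's formula, $\tilde\nu$ lives on the torus $|J|=|\tilde J|=2K$. Its density with respect to the uniform probability measure is $\sum_{a+b\ge1} m_{ab}J^{-a}\tilde J^{-b}$. Thus $\tilde\nu$ has total mass zero, and by (3)
$$
\|\tilde\nu\|\le\sum_{a+b\ge1}2^{-a-b}=3,
$$
however large $c$ is. For two ensembles, similarly,
$$
\|\tilde\nu-\tilde\nu'\|\le\operatorname{dist}(m,m'):=\sum_{a+b\ge1}|m_{ab}-m'_{ab}|\,(2K)^{-a-b}.
$$

We apply $\mathcal D$ to every mark and write
$$
\langle H\rangle=\prod_{e\in H}\mathcal D_e\;\mathbb E[\Phi Z_T^H(\omega)].
$$
Suppose $(\nu,\pi)$ is attached to a vertex $i$ with strength $s$. Differentiating the Poisson weights at real marks gives
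$$
\partial_s\langle H\rangle=\langle H+(i,*)\rangle, \tag{8}
$$
where $*$ denotes a new independent $\pi$-branch.

### 3.3 Locality

A *window of depth $\kappa$* in $H$ consists of a central edge and vertex sets $U^0\subset\dots\subset U^\kappa$ with three properties:

- $U^0$ contains both ends of the central edge;
- the $H$-neighbours of $U^j$ lie in $U^{j+1}$ for $j<\kappa$;
- at most two edges of $H$ leave each $U^j$.

We add $H$ to a system of one of two kinds.

**(A)** The vertices are independent branches.

**(B)** The vertices $1,\dots,N$ have independent coupling pairs with laws $p_{s_{ij}}$, for arbitrary $s_{ij}\in[0,1]$. There may be finitely many further vertices. Each vertex is also the root of its own independent, almost surely finite, random weighted tree, and all nodes obey (1).

**Lemma 1.** *Let $H$ have at most $h$ vertices, at most $h$ edges, and degrees at most $\Delta$. Suppose it has $r\ge1$ disjoint windows of depth $\kappa\le h$. Let $|\Phi|\le1$ depend only on paths of vertices outside the windows; in case (A) it may also depend on their noises. Let $\delta$ be the product, over the central edges $e$, of the operators $F\mapsto F-F|_{\omega_e=0}$. Then, for marks in $\mathbb D$,*
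$$
\big|\mathbb E[\Phi\,\delta Z_T^H]\big|\le C^h\big(\kappa!^{-1/2}+N^{-r/2}\big), \tag{9}
$$
*with $C=C(r,\Delta,K,G,T)$. In case (A) the term $N^{-r/2}$ is absent.*

The two terms correspond to the two ways in which a central edge can be felt outside its window. Its influence either crosses $\kappa$ edges in time order or escapes through the random couplings. Since $\tilde\nu$ has mass zero and variation at most 3, the bound (9) also holds for $|\langle H\rangle|$, with $C$ replaced by $3C$.

### 3.4 Stability of the recursion

**Proposition 2.** *Let $\nu,\nu'$ satisfy (3), let $\pi,\pi'$ be any branch laws, and put $\pi_D=\Lambda_\nu^D\pi$ and $\pi'_D=\Lambda_{\nu'}^D\pi'$. Then*
$$
\sup_\theta\big\|P_{\pi_D}[\,\cdot\,\|\theta]-P_{\pi'_D}[\,\cdot\,\|\theta]\big\|\le C\operatorname{dist}(m,m')+\frac{C^D}{\sqrt{D!}}. \tag{10}
$$
*Equation (5) has a unique solution $\pi_\nu$, and $\pi_D\to\pi_\nu$ in total variation.*

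*Proof.* Let $H_n$ be the path $1,2,\dots,n$ on independent branches, with $\mathcal D_\nu$ on each edge. Let $\Phi=\Phi(x_1)$, and switch on $\theta$ at vertex 1. Each vertex $a<n$ is a free vertex to which we attach $(\nu,\pi_{D-a})$ with strength $s_a$ and $(\nu',\pi'_{D-a})$ with strength $1-s_a$.

Let $\Delta_n$ be $\langle H_n\rangle$ with vertex $n$ of law $\pi_{D-n+1}$, minus the same quantity with law $\pi'_{D-n+1}$. We must bound $\Delta_1$. Interpolating at vertex $n$ and using (8) gives
$$
\Delta_n=\int_0^1(\Delta_{n+1}+r_n)\,ds_n,\qquad n\le D.
$$
Here $r_n$ is $\langle H_{n+1}\rangle$ with last vertex of law $\pi'_{D-n}$ and with $\mathcal D_\nu-\mathcal D_{\nu'}$ on the last edge.

For $n\ge2$, the sets $U^j=\{n-j,\dots,n+1\}$, $j\le n-2$, form a window around that edge which avoids vertex 1. Lemma 1(A), together with (6) for small $n$, gives
$$
|r_n|\le\operatorname{dist}(m,m')\,\frac{C^n}{\sqrt{n!}},\qquad|\Delta_{D+1}|\le \frac{C^D}{\sqrt{D!}}.
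$$
Summing proves (10).

Now take $\nu'=\nu$ and let $\Phi$ depend also on the noise of vertex 1. Use real marks only, treating $\mathcal D$ as the signed measure $\nu-c\delta_0$. After the path is switched on, that noise is $B_1-\int Jg(x_1,x_2)\,dt$, so a window avoiding vertices 1 and 2 suffices. The same argument gives $\|\pi_D-\pi_D'\|\le C_c^D/\sqrt{D!}$, where the constant may now depend on $c$.

This proves uniqueness. With $\pi'=\Lambda_\nu\pi$, it also shows that $\pi_D$ is Cauchy. A total-variation limit of branch laws is a branch law. The map $\Lambda_\nu$ is continuous in total variation, because its weight has bounded second moment once the marks are given. The limit therefore solves (5). ∎

We write $P_\nu$ for the law of $x$ under $\pi_\nu$. By (10), cutting the tree at depth $D$ changes this law by at most $C^D/\sqrt{D!}$, at any connectivity. By comparison, the exact construction in [1] uses one generation per time step.

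## 4 Finite-size expansion at arbitrary connectivity

**Theorem 3.** *Let $\nu$ satisfy (3) and fix $k\ge1$. There are signed measures $P_\nu^{(k,j)}$, $j\ge1$, independent of $N$, such that for every $\ell\ge0$ and every $N\ge\max(k,c)$,*
$$
\Big\|P_N^{(k)}-P_\nu^{\otimes k}-\sum_{j=1}^{\ell}N^{-j}P_\nu^{(k,j)}\Big\|\le\frac{C}{N^{\ell+1}},\qquad \|P_\nu^{(k,j)}\|\le C\quad(j\le\ell). \tag{11}
$$
*The constant depends only on $k,\ell,K,G,T$. In particular, $\|P_N^{(k)}-P_\nu^{\otimes k}\|\le C/N$ uniformly in $c\le N$.*

Because the constant is uniform, $\nu$ may vary with $N$. For the proof, fix $\Phi(x_1,\dots,x_k)$ with $|\Phi|\le1$.

### 4.1 Exact interpolation rules

For $k\le n\le N$ and $s\in[0,1]^n$, we define a network in which the vertices $1,\dots,n$ are *special* and the others form the *bulk*.

- Bulk pairs have law $p_1$.
- A pair consisting of a special vertex $a$ and a bulk vertex has law $p_{s_a}$.
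- Special vertices are not coupled to each other.
- To each special vertex $a$ we attach $(\nu,\pi_\nu)$ with strength $1-s_a$.

Let $H$ be a multigraph on the special vertices and on further independent $\pi_\nu$-branches, each denoted by $*$. Write $V(s,H)$ for $\langle H\rangle$ in this network.

By (5), a special vertex with $s_a=0$ is an independent $\pi_\nu$-branch. Hence $V_\infty(H):=V(0,H)$ does not depend on $N$, and $V_\infty(\emptyset)=\int\Phi\,dP_\nu^{\otimes k}$.

By (2), averaging over one pair acts as $F\mapsto F(0)+(s/N)\mathcal DF$. Expanding the pairs among the first $k$ vertices gives
$$
\int\Phi\,dP_N^{(k)}=\sum_{H_0}N^{-|H_0|}\,V\big((1,\dots,1),H_0\big), \tag{12}
$$
where $H_0$ runs over simple graphs on $[k]=\{1,\dots,k\}$ and $|H_0|$ counts edges.

Define $\Delta_a(s,H)=V(s,H)-V(s|_{s_a=0},H)$. Our first rule is the telescoping identity
$$
V(s,H)=V_\infty(H)+\sum_{a=1}^n\Delta_a\big((0,\dots,0,s_a,\dots,s_n),H\big). \tag{R1}
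$$

For the second rule we differentiate in $s_a$, assuming $n<N$. The $N-n$ bulk neighbours of $a$ contribute equally, so we represent them by vertex $n+1$. The attached branches contribute through (8). We then make $n+1$ special by expanding its remaining pairs with special vertices.

For $A\subset[n]$, let $s_A=\prod_{b\in A}s_b$, and let "$+A$" denote the addition of the edges $(b,n+1)$, $b\in A$. With $s'=(s,1)$, the result is
$$
\begin{aligned}
\partial_{s_a}V(s,H)={}&\Big(1-\frac nN\Big)\sum_{A\subset[n]\setminus\{a\}}\frac{s_A}{N^{|A|}}V\big(s',H+(a,n+1)+A\big)\\
&-\sum_{A\subset[n]}\frac{s_A}{N^{|A|}}V\big(s',H+(a,*)+A\big).
\end{aligned} \tag{13}
$$

The part of (13) that carries no power of $1/N$ is
$$
V(s',H+(a,n+1))-V(s',H+(a,*)).
$$
This difference would vanish if the last entry of $s'$ were zero, since $n+1$ and $*$ would then be independent branches with the same law. Therefore
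$$
\Delta_a(s,H)=\int_0^{s_a}d\tau\,\Big\{\Delta_{n+1}\big(s',H+(a,n+1)\big)-\Delta_{n+1}\big(s',H+(a,*)\big)+\mathcal R\Big\}. \tag{R2}
$$
Here $s_a$ is replaced by $\tau$ inside the braces, and $\mathcal R$ consists of the terms of (13) that carry a positive power of $1/N$.

Starting from (12), we apply (R1) to every $V$-term and (R2) to every $\Delta$-term, repeatedly. The *order* of a term is its power of $1/N$, and its *level* is its number $n$ of special vertices. The formal procedure does not depend on $N$.

We define $\int\Phi\,dP_\nu^{(k,j)}$ as the sum of all terms $V_\infty(H)$ produced at order $j$, with their coefficients and $\tau$-integrals. At order zero the only such term is $V_\infty(\emptyset)$.

### 4.2 Bounds on the terms

Consider a term of level $n$ and order at most $\ell$. Its history contains $n-k$ uses of (R2), at most $\ell$ of which raise the order, and at most $\ell+1$ uses of (R1).

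A use of (R2) that preserves the order offers two choices. Every other operation offers polynomially many choices in $n$, counted with their coefficients. All integrals run over subintervals of $[0,1]$. The total absolute weight of these terms, with powers of $N$ removed, is thus at most $C^n$.

We next locate windows in $H$. Call the use of (R2) that creates vertex $t+1$ *step $t$*. Unless it directly follows (R1), step $t$ acts at vertex $t$ and adds an edge $e_t$ equal to $(t,t+1)$ or $(t,*)$. These regular edges form disjoint paths.

There are at most $2\ell+1$ other edges. They come from $H_0$, from the sets $A$, and from the steps directly following (R1). Hence $H$ has degrees at most $2\ell+3$, and at most $2n+\ell$ vertices and edges.

Mark the indices $1,\dots,k$, the special endpoints of those other edges, and the numbers of the steps that directly follow (R1). The number of marked indices is bounded in terms of $k$ and $\ell$. Put $r=2\ell+2$. For large $n$, the set $[n]$ then contains $r$ disjoint unmarked intervals $\{t-\kappa,\dots,t+1+\kappa\}$ with $\kappa\ge\beta n$, for some $\beta=\beta(k,\ell)>0$.

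Each interval gives a window with central edge $e_t$. Its set $U^j$ consists of $t-j,\dots,t+1+j$ and the stars adjacent to them.

To apply Lemma 1(B), replace $\pi_\nu$ by the root law of a tree of finite depth $D$. By Proposition 2, $V(s,H)$ is recovered as $D\to\infty$, and the bound is uniform in $D$. For $V_\infty$ we use case (A) directly. Using (6) for bounded $n$, we obtain
$$
|V(s,H)|\le C^n\big(\lfloor\beta n\rfloor!^{-1/2}+N^{-\ell-1}\big),\qquad |V_\infty(H)|\le C^n\lfloor\beta n\rfloor!^{-1/2}. \tag{14}
$$
The second bound shows that the series defining $P_\nu^{(k,j)}$ converge absolutely in total variation, uniformly in $\nu$.

### 4.3 The remainder

Let $L=\lfloor\varepsilon\log N\rfloor$, with $\varepsilon>0$ to be fixed. Stop expanding a term when its order exceeds $\ell$ or its level reaches $L$. This gives a finite exact identity. It differs from the expansion in (11) by three contributions.

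*Terms stopped at level $L$ with order at most $\ell$.* By (14), their sum is at most $C^L\big(\lfloor\beta L\rfloor!^{-1/2}+N^{-\ell-1}\big)$.

*Tails of the coefficient series.* These are at most $\sum_{n\ge L}C^n\lfloor\beta n\rfloor!^{-1/2}$.

*Terms of order greater than $\ell$.* Those in (12) are $O(N^{-\ell-1})$. Each of the others is produced by (R2) from a term of order at most $\ell$ and level $n<L$. Its graph satisfies $\sum_i\deg(i)^2\le Cn(1+|A|)$, so (6) bounds its value by $C^{n(1+|A|)}$. There are at most $n^\alpha$ sets $A$ of size $\alpha$. The sum over $A$ is therefore at most
$$
C^n\sum_{\alpha\ge0}(nC^n)^\alpha N^{-\max(\alpha,\ell+1)}.
$$
If $nC^n\le N/2$, this is at most $C^nN^{-\ell-1}$ with a larger $C$. Summing over all parent terms gives $C^LN^{-\ell-1}$.

None of these constants depends on $\varepsilon$. Choose $\varepsilon$ so small that $C^L\le N^{1/2}$ for each of them. Since $\lfloor\beta L\rfloor!$ grows faster than any power of $N$, the total error is $O(N^{-\ell-1/2})$.

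Apply this with $\ell+1$ in place of $\ell$, and use the bound on $P_\nu^{(k,\ell+1)}$. This gives (11) for $N$ above a threshold depending only on $k,\ell,K,G,T$. Smaller $N$ are covered by enlarging $C$, and Theorem 3 is proved. ∎

### 4.4 Optimality and self-averaging

The rate $1/N$ cannot be improved at any connectivity. Take $d=1$, $f=0$, $g=1$ and $x_i(0)=0$, and set $\psi=\int(e^{iuTJ}-1)\,d\nu$. Then
$$
\mathbb Ee^{iux_1(T)}=e^{-u^2T/2}\Big(1+\frac\psi N\Big)^{N-1}=e^{-u^2T/2+\psi}\Big[1-\frac{\psi+\psi^2/2}{N}+O(N^{-2})\Big].
$$
The factor before the bracket is the cavity prediction. For small fixed $u>0$, condition (3) gives $u^2T^2m_{20}/4\le|\psi|\le1$. Thus $\|P_N^{(1)}-P_\nu\|$ is bounded below by a constant times $1/N$ for large $N$, uniformly over ensembles with $m_{20}$ bounded away from zero.

For any path observable with $|\varphi|\le1$, expanding the square and using Theorem 3 with $k=2$ gives
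$$
\mathbb E\Big|\frac1N\sum_i\varphi(x_i)-\int\varphi\,dP_\nu\Big|^2\le\frac CN. \tag{15}
$$

Now apply (15) to $q$ copies of the dynamics with common couplings and independent noises and initial data. Together they form one system in $\mathbb R^{qd}$. Take a product observable $\varphi_1\otimes\dots\otimes\varphi_q$ and condition on the couplings. If $P_i$ denotes the quenched path law of node $i$, Jensen's inequality shows that
$$
\frac1N\sum_i\prod_{a=1}^q\int\varphi_a\,dP_i
$$
lies within $CN^{-1/2}$, in $L^2$, of its $q$-copy cavity value. Every moment of the empirical law of quenched marginals is therefore self-averaging, as assumed in [1], and this holds uniformly in $c$.

## 5 The dense limit and its response channel

Given a branch $(y,B)$ of law $\pi$, let $Q$ be the law of $y$. For a prescribed history $x$, define
$$
M_t(x)=\mathbb E_\pi\,g(x(t),y(t)),\qquad R_t(x)=\mathbb E_\pi\Big[g(x(t),y(t))\int_0^tg(y(t'),x(t'))\cdot dB(t')\Big].
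$$
Let $\eta$ be an independent, jointly measurable, centred Gaussian field with covariance
$$
\mathbb E\,\eta(t,u)\otimes\eta(t',u')=\mathbb E_\pi\,g(u,y(t))\otimes g(u',y(t')).
$$
We denote by $\Lambda_\infty\pi$ the branch law of the effective process
$$
dx=\big[-f(x)+\mu M_t(x)+\rho R_t(x)+\gamma\,\eta(t,x(t))\big]dt+dB. \tag{16}
$$
It depends on $\pi$ only through the data $(Q,R)$.

The process is defined by switching on its drift at a free vertex. Under the free law, $\eta(t,x(t))$ is conditionally Gaussian with variance at most $G^2$. Novikov's condition therefore holds on short time intervals, which suffices. The term $R$ is the composite response proposed in [1], with the auxiliary field replaced by the noise increment.

Let $m^\infty_{10}=m^\infty_{01}=\mu$, $m^\infty_{20}=m^\infty_{02}=\gamma^2$ and $m^\infty_{11}=\rho$, with all other entries zero. Choose $K$ so that these numbers obey the bound in (3).

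**Theorem 4.** *The equation $\pi=\Lambda_\infty\pi$ has a unique solution. Its path law $P_\infty$ satisfies*
$$
\|P_\nu-P_\infty\|\le C\operatorname{dist}(m,m^\infty).
$$
*For the couplings (4) and all $1\le c\le N$,*
$$
\|P_N^{(k)}-P_\infty^{\otimes k}\|\le Cc^{-1/2}. \tag{17}
$$
*The bound improves to $C/c$ if all third moments of $(\xi,\tilde\xi)$ vanish.*

*Proof.* We first extend (8). Define attachment with strength $s$ at vertex $i$ as switching on $s(\mu M+\rho R)+\sqrt s\,\gamma\eta$. Strengths add, because independent Gaussian fields do. An extra strength $\epsilon$ therefore multiplies the law by a stochastic exponential built from a new independent field.

Expand this exponential through its second iterated integral. The remainder is $O(\epsilon^{3/2})$ in $L^2$, uniformly in $s$. The term linear in $\eta$ averages to zero. The quadratic term has the same average as it would with $\eta$ replaced by $g(\cdot,y)$, $y\sim Q$, as one sees by expanding both in an orthonormal basis of $L^2(Q)$. Thus
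$$
\partial_s\mathbb E\Phi=\mathbb E\Big[\Phi\Big(\int_0^T(\mu M+\rho R)\cdot dB_i+\gamma^2\int I(y)\,Q(dy)\Big)\Big], \tag{18}
$$
where
$$
I(y)=\int_0^T\Big(\int_0^tg(x_i,y)\cdot dB_i\Big)\,g(x_i,y)\cdot dB_i.
$$

Compare this with the Taylor coefficients of $F(\omega)=\mathbb E[\Phi Z_T^{(i,*)}(\omega)]$. Averaging over the branch $*$, and using Itô's product rule for the mixed term, gives $F_{01}=F_{02}=0$ and
$$
F_{10}=\mathbb E\Big[\Phi\int M\cdot dB_i\Big],\quad F_{11}=\mathbb E\Big[\Phi\int R\cdot dB_i\Big],\quad F_{20}=\mathbb E\Big[\Phi\int I\,dQ\Big].
$$
So (18) equals $\sum m^\infty_{ab}F_{ab}$.

The calculation remains valid with other real edges switched on. The derivative is continuous in the strengths by Vitali's theorem, since $F$ is locally bounded in $\omega$ and continuous in the strengths for real $\omega$. The integrated identity extends to complex marks by analyticity. Hence (8) holds with $\mathcal D$ defined from $m^\infty$ by the series in (7).

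The proof of (10) used only (8) and the bounds on $\tilde\nu$. It therefore applies when either or both of the maps are $\Lambda_\infty$.

For existence, let $\pi_D=\Lambda_\infty^D\pi$, with data $(Q_D,R_D)$. By (10), the kernels $P_{\pi_D}[\,\cdot\,\|\theta]$ are Cauchy, uniformly in $\theta$. For every branch law, uniformly in $t$ and $x$,
$$
R_t(x)=\frac1\epsilon\int g(x(t),y(t))\Big(P_\pi[dy\|\epsilon g(\cdot,x)]-P_\pi[dy\|0]\Big)+O(\epsilon). \tag{19}
$$
So $Q_D$ converges in total variation to some $Q$, and $R_D$ converges uniformly to some $R$.

Let $\pi_\infty$ be the process (16) built from $(Q,R)$. Interpolating between the two sets of data with (18) gives
$$
\big\|P_{\pi_{D+1}}[\,\cdot\,\|\theta]-P_{\pi_\infty}[\,\cdot\,\|\theta]\big\|\le C\big(\|Q_D-Q\|+\sup|R_D-R|\big)\to0.
$$
By (19), the data of $\pi_\infty$ are $(Q,R)$, so it is a fixed point.

By (10), any two fixed points have the same kernels. They then have the same data, and so coincide. Applying (10) to $\pi_\nu$ and $\pi_\infty$, with $D\to\infty$, gives the bound on $\|P_\nu-P_\infty\|$.

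For the scaling (4), we have $m_{10}=\mu$, $m_{20}=\gamma^2+\mu^2/c$ and $m_{11}=\rho+\mu^2/c$. For $a+b\ge3$, we have $|m_{ab}|\le K^{a+b}c^{1-(a+b)/2}$. Hence $\operatorname{dist}(m,m^\infty)\le Cc^{-1/2}$. If the third moments vanish, the terms with $a+b=3$ are $O(1/c)$, and so is the distance. Theorem 3 and $1/N\le1/c$ complete the proof. ∎

In particular, the limits $c\to\infty$ and $N\to\infty$ can be taken together at any relative speed. For symmetric $\pm N^{-1/2}$ couplings on the complete graph, which includes the noisy Kuramoto model with such couplings, DMFT holds with total-variation error $O(1/N)$.

## 6 Conclusions

For independent coupling pairs, the ensemble cavity equation does not rely on local tree structure. It describes the averaged dynamics at every connectivity with the optimal error $1/N$, and it is the leading term of a uniform expansion to all orders. Replacing it by DMFT costs a further error controlled by the moments of the couplings, of order at most $c^{-1/2}$ under the usual scaling.

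These results require nonzero noise, a bounded kernel, bounded weights and independent pairs. They do not cover the deterministic dynamics, the Lotka–Volterra kernel, the Gaussian weights or the prescribed degree distributions also considered in [1]. The constants depend on $T$, so no claim is made about stationary states. Removing these restrictions, and finding a version for a single dense instance, are natural next problems.

## Appendix A: Proof of the locality estimate

We treat case (B) first. For $0\le j\le\kappa$, let $U_j$ be the union of the sets $U^j$ of the $r$ windows. Let $\mathcal G_t^j$ be generated by:

- the paths up to time $t$ of the vertices outside $U_j$;
- the couplings among those vertices;
- their trees, with the paths in them up to time $t$.

Put $Y_t=\delta Z_t^H$ and $D_j(t)=\mathbb E[Y_t\mid\mathcal G_t^j]$. We prove that, for every $p\ge2$,
$$
\|D_\kappa(t)\|_p^2\le C^h\big(1/\kappa!+N^{-r}\big), \tag{20}
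$$
where $C$ may also depend on $p$. This implies (9).

We use induction on $r$, simultaneously for all $p,\Delta,h,\kappa$ and all systems of kind (B). For $r=0$, the claim follows from (6). The same bound gives $\|D_j(t)\|_p\le C^h$ for every $r$ and $j$. From now on, $r\ge1$ and $j\ge1$.

**The filtering equation.** We use the following theorem [19]. Suppose one observes some time-zero information and the processes $W_v=B_v+\int b_v\,dt$, with $b$ bounded. Let $Y$ be a square-integrable martingale with $d\langle Y,B_v\rangle=\alpha_v\,dt$. With hats denoting conditional expectation given the observations,
$$
d\widehat Y=\sum_v\big(\widehat\alpha_v+\widehat{Yb_v}-\widehat Y\,\widehat b_v\big)\cdot dI_v,
$$
where the innovations $I_v=W_v-\int\widehat b_v\,dt$ are independent Brownian motions.

Apply this conditionally on $\mathcal G_0^j$. Take $W_v=x_v-x_v(0)+\int f(x_v)\,dt$, which together with $x_v(0)$ determines $x_v$, and let $b_v$ be the real interaction drift.

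For $v\notin U_j$, the drift $\theta_v$ does not involve the central marks, so $\alpha_v=Y\theta_v$. The only unobserved part of $b_v$ comes from neighbours in $U_j$. Since $Y_0=0$, we get $D_j(t)=\sum_v\int_0^t\Gamma_v\cdot dI_v$ with
$$
\Gamma_v=\mathbb E[Y\theta_v\mid\mathcal G^j]+\sum_{a\in U_j}\operatorname{Cov}\big(Y,\,J_{va}g(x_v,x_a)\mid\mathcal G^j\big). \tag{21}
$$
Only indices $v,a\le N$ contribute to the covariances, and $\Gamma_v=0$ at the non-root nodes of the trees. The Burkholder–Davis–Gundy and Minkowski inequalities give
$$
\|D_j(t)\|_p^2\le C\int_0^t\sum_v\|\Gamma_v\|_p^2\,dt'. \tag{22}
$$

**Influence along $H$.** The first term in (21) is nonzero for at most $h$ vertices. If $v$ has no $H$-neighbour in $U_j$, it equals $\theta_vD_j$.

At most $2r$ vertices remain. None of them has an $H$-neighbour in $U_{j-1}$, so their drifts are $\mathcal G^{j-1}$-measurable. By the tower property, each such term has norm at most $C\|D_{j-1}\|_p$.

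The first terms thus contribute at most $C\big(h\|D_j\|_p^2+\|D_{j-1}\|_p^2\big)$ to the integrand of (22), with $C$ independent of $h$.

**Influence through the random couplings.** Fix $a\in U_j$ and $v\notin U_j$, and let $s=s_{av}$. Let $\mathbb E^\circ$ refer to the system with the pair $\{a,v\}$ deleted, which is again of kind (B). Restoring this pair with mark $\omega=(J,\tilde J)$ has density $L_t(\omega)=Z_t^{(a,v)}(\omega)$.

Because drifts add, $L_t$ times the weight $Z^H_t$ of the original system equals the weight $Z_t^{H+(a,v)}$ of the system with the pair deleted. Bayes' formula gives $\mathbb E[YJ_{va}g(x_v,x_a)\mid\mathcal G_t^j]=\mathsf n/\mathsf d$, where
$$
\mathsf n=\frac sN\,\mathcal D_\omega\Big(\tilde J\;\mathbb E^\circ\big[g(x_v,x_a)\,\delta Z_t^{H+(a,v)}\mid\mathcal G_t^j\big]\Big),\qquad \mathsf d=\int p_s(d\omega)\,\mathbb E^\circ[L_t(\omega)\mid\mathcal G_t^j].
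$$
By Jensen's inequality and the boundedness of the drifts, every negative moment of $\mathsf d$ is bounded by a constant. On $\mathcal G_t^j$, the original law has density $\mathsf d$. Hence
$$
\|\mathsf n/\mathsf d\|_p^p=\mathbb E^\circ\big[|\mathsf n|^p\mathsf d^{1-p}\big]\le C\big(\mathbb E^\circ|\mathsf n|^{2p}\big)^{1/2}.
$$

Now discard the window containing $a$. The other $r-1$ windows, truncated at depth $j$, contain neither $a$ nor $v$. They therefore remain windows of $H+(a,v)$.

Let $\mathcal G'\supset\mathcal G^j$ be the corresponding filtration and $\delta'$ the corresponding difference operator. The factor $g(x_v,x_a)$ is $\mathcal G'$-measurable, and $\delta Z$ is a difference of two terms of the form $\delta'Z$. The tower property, (7) and the induction hypothesis at exponent $2p$ give
$$
\big\|\mathbb E[YJ_{va}g(x_v,x_a)\mid\mathcal G_t^j]\big\|_p\le\frac{C^h\lambda_j}{N},\qquad \lambda_j^2=\frac1{j!}+N^{-(r-1)}.
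$$

The same Bayes argument with $Y$ replaced by 1 gives $\|\mathbb E[J_{va}g(x_v,x_a)\mid\mathcal G_t^j]\|_{2p}\le C/N$. Discarding one window also gives $\|D_j\|_{2p}\le C^h\lambda_j$. By Hölder's inequality, each covariance in (21) has $L^p$ norm at most $C^h\lambda_j/N$.

There are at most $N$ choices of $v$ and $h$ choices of $a$. The covariances thus contribute to the integrand of (22) at most
$$
Nh^2\big(C^h\lambda_j/N\big)^2\le a_j:=C_1^h\big(1/j!+N^{-r}\big).
$$

**Iteration.** With $u_j(t)=\|D_j(t)\|_p^2$, we have shown
$$
u_j(t)\le C\int_0^t\big(hu_j+u_{j-1}+a_j\big)\,dt'.
$$
By Gronwall's lemma, $w_j=e^{-Cht}u_j$ satisfies $w_j(t)\le C\int_0^t(w_{j-1}+a_j)\,dt'$. Iterating down to $j=0$ gives
$$
w_\kappa(t)\le\frac{(CT)^\kappa}{\kappa!}\sup w_0+\sum_{i=1}^{\kappa}\frac{(CT)^i}{i!}\,a_{\kappa+1-i}.
$$
We have $\sup w_0\le C^h$ and $\kappa\le h$, and the binomial theorem gives
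$$
\sum_{i=1}^\kappa\frac{(CT)^i}{i!\,(\kappa+1-i)!}\le\frac{(1+CT)^{\kappa+1}}{(\kappa+1)!}.
$$
These bounds yield (20).

In case (A), let $\mathcal G^j$ be generated by the branches outside $U_j$. The other branches are independent of these, so conditioning the Itô equation for $Y$ gives directly
$$
dD_j=\sum_{v\notin U_j}\mathbb E[Y\theta_v\mid\mathcal G^j]\cdot dB_v.
$$
The same iteration applies with $a_j=0$. ∎
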